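# On the non-existence of universal locally finite and locally nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime and let $\lambda$ be an uncountable cardinal which is not a strong limit of cofinality $\omega$. We prove in ZFC that a group of cardinality $\lambda$ which contains copies of all locally finite $p$-groups of cardinality at most $\lambda$ has a non-abelian free subgroup. Hence there is no universal locally finite, locally nilpotent, locally solvable or torsion group of cardinality $\lambda$. This answers Shelah's question whether a universal locally finite group can exist in $\aleph_1$, in $\beth_\omega^+$, or in any other such cardinal with $\lambda<\lambda^{\aleph_0}$.

We also show that a universal group of singular cardinality $\lambda$ exists if and only if $2^{<\lambda}=\lambda$.

## Introduction

For a class $\mathcal K$ of groups let $\mathcal K_\lambda$ consist of its members of cardinality at most $\lambda$. A group in $\mathcal K_\lambda$ is *universal* if it contains a copy of each group in $\mathcal K_\lambda$.

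For locally finite groups there are two classical existence results. P. Hall [H] constructed a countable universal group. Grossberg and Shelah [GrS] obtained one in every strong limit cardinal of cofinality $\omega$ above a strongly compact cardinal. In the other direction, they showed that there is none if $\lambda=\lambda^{\aleph_0}$. Göbel, Shelah and Wallutis [GSW] carried this last result over to locally nilpotent groups and torsion groups.

These negative proofs add one generator for each branch of the tree ${}^{\omega>}\lambda$, so they break down when $\lambda<\lambda^{\aleph_0}$. Shelah [S3, Conclusion 2.17] excluded universal locally finite groups when $\kappa^+<\lambda<2^\kappa$ with $\kappa,\lambda$ regular. Some singular cardinals can be reached under an additional pcf assumption by the method of Kojman and Shelah [KS]; see the introduction of [S5]. Shelah asked whether there can consistently be a universal locally finite group in $\aleph_1<2^{\aleph_0}$, in $\beth_\omega^+$, or in other cardinals $\lambda<\lambda^{\aleph_0}$ (see [S3, §0] and [S5, Problem 0.1(2)]).

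We show that, whatever the cardinal arithmetic, *an uncountable cardinal which carries a universal locally finite group is a strong limit of cofinality $\omega$*. The same holds for locally nilpotent groups, and for every class which contains the locally finite $p$-groups and whose members have no non-abelian free subgroups (Theorem 6.1). Above a strongly compact cardinal, this and [GrS] determine exactly where universal locally finite groups exist. The strong limit cardinals of cofinality $\omega$, which form the other part of Shelah's problem, are not treated here.

Three cases need new arguments. In $\aleph_1$ we recover a real number from four centralizers (§2). In a singular cardinal we use a supposed universal group to produce a large almost disjoint family, and then turn this family against the group, so that no pcf assumption is needed (§3). These two arguments apply to arbitrary groups. At the successor of a strong limit cardinal we combine a failure of amalgamation with club guessing (§§4, 5). The two previously known cases are reproved briefly, because we need them for $p$-groups.

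Throughout, $p$ is a fixed prime and $F$ is the field with $p$ elements. Linear maps act on the right; other maps are written on the left. For a set $E$ of ordinals, $\operatorname{acc}(E)$ is the set of its limit points below $\sup E$, and $\alpha^E=\sup(E\cap\alpha)$. Successor ordinals have cofinality $1$. For standard set theory we refer to [J].

## §1 Groups of block matrices

All our groups will be generated by elementary block matrices. This section sets up the notation and records two lemmas on clubs.

Let $U=\bigoplus_{i\in I}U_i$ be an $F$-vector space. An *arrow of type $(i,j)$*, where $i\ne j$, is a linear map $a\colon U_i\to U_j$, extended by zero to $U$. Then $1+a\in\operatorname{GL}(U)$. If $a,a'$ have type $(i,j)$ and $b$ has type $(j,k)$ with $k\neq i$, then
$$(1+a)(1+a')=1+(a+a'),\qquad [1+a,1+b]=1+ab. \tag{1}$$
Two arrows commute if neither ends where the other begins.

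For a set $X$ of arrows put $H(X)=\langle 1+a\mid a\in X\rangle$. In group-theoretic statements an arrow $a$ stands for $1+a$; in particular, $h(a)$ means $h(1+a)$ for a homomorphism $h$ on $H(X)$. By (1), an element commuting with $h(a),h(a'),h(b)$ also commutes with $h(a\pm a')$ and $h(ab)$. Arrows from a summand $F$ to $U_j$ are identified with vectors of $U_j$, and arrows from $U_j$ to a summand $F$ with functionals on $U_j$.

Call $X$ *locally nilpotent* if, for each finite $X_0\subseteq X$, all sufficiently long products of members of $X_0$ vanish. Each $X_0$ then generates a finite nilpotent algebra, so $H(X)$ is a locally finite $p$-group.

Suppose that the summands can be arranged in nine layers, with every arrow of $X$ leading to a higher layer. Then all products of nine arrows vanish. Hence $H(X)$ belongs to the variety $\mathcal N$ of nilpotent groups of class at most $8$ and exponent dividing $p^4$.

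**Lemma 1.1** *Let $X$ be locally nilpotent and let $(a_{\xi\eta})$ be a rectangular array of arrows of type $(i,j)$, each in $X$ or zero. One can add a summand $U'$ and arrows $A_\xi\colon U_i\to U'$, $B_\eta\colon U'\to U_j$ with $A_\xi B_\eta=a_{\xi\eta}$, so that the enlarged set is locally nilpotent. This can be done for any number of arrays at once.*

**Proof.** Let $U'=\bigoplus_\xi U_i$, let $A_\xi$ be the $\xi$-th inclusion, and let $B_\eta$ be $a_{\xi\eta}$ on the $\xi$-th summand. Use a separate $U'$ for each array. In a non-zero product the new arrows occur in pairs $A_\xi B_\eta$, except possibly at the two ends. Finitely many new arrows give only finitely many $a_{\xi\eta}$, so local nilpotence is preserved. $\square$

In §§2, 3 we start with at most five layers and put the new summands between them. All groups constructed there will therefore lie in $\mathcal N$.

Todorcevic [T] proved that, if $\nu$ is the successor of a regular cardinal, there is $c\colon[\nu]^2\to\nu$ which takes every value on $[J]^2$ for each $J\subseteq\nu$ of size $\nu$. We fix such a $c$ for each such $\nu$. Colourings are used in a related way in [S4] to obtain indecomposable groups.

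**Definition 1.2** *Let $\nu$ be the successor of a regular cardinal and let $Y=\{a_\xi\mid\xi<\nu\}$ be arrows of one type, repetitions allowed. A $\nu$-net over $Y$ is the sequence of pairs $(A_\alpha,B_\alpha)_{\alpha<\nu}$ given by Lemma 1.1, with $A_\alpha B_\beta=a_{c(\alpha,\beta)}$ for $\alpha\ne\beta$ and $A_\alpha B_\alpha=0$.*

**Lemma 1.3** *Suppose $X$ contains a $\nu$-net over $Y$, and let $h\colon H(X)\to G$ be a homomorphism.*

*(a) A subgroup of $G$ containing $h(A_\alpha),h(B_\alpha)$ for $\nu$ many $\alpha$ contains $h(Y)$.*

*(b) Let $S\subseteq G$ with $|S|<\nu$. For all but fewer than $\nu$ indices $\alpha$, every $g\in S$ commuting with $h(A_\alpha)$ and $h(B_\alpha)$ centralizes $h(Y)$.*

**Proof.** Part (a) follows from (1) and the choice of $c$. For (b), let $J_g$ be the set of $\alpha$ such that $g$ commutes with $h(A_\alpha)$ and $h(B_\alpha)$. Discard the union of those $J_g$ ($g\in S$) which have size less than $\nu$, and apply (a) to centralizers. $\square$

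The next lemma is a form of Shelah's club guessing [S1, Ch. III]. We include the argument since $\kappa$ may be singular.

**Lemma 1.4** *Let $\kappa$ be an infinite cardinal and let $\theta>\kappa^+$ be regular. There is a family $\mathcal C$ of at most $\theta$ subsets of $\theta$, each of order type $\kappa$, such that every club of $\theta$ contains a member of $\mathcal C$.*

**Proof.** For $\delta<\theta$ of cofinality $\kappa^+$ fix a cofinal $C_\delta\subseteq\delta$ of order type $\kappa^+$. For a club $E$ and each such $\delta$, take the first $\kappa$ non-zero elements of $\{\alpha^E\mid\alpha\in C_\delta\}$, if there are that many. These sets form a family $\mathcal C(E)$.

If no $\mathcal C(E)$ works, choose decreasing clubs $E_i$ ($i<\kappa^+$) such that $E_{i+1}$ contains no member of $\mathcal C(E_i)$. Let $E^*=\bigcap_iE_i$ and take $\delta\in\operatorname{acc}(E^*)$ of cofinality $\kappa^+$. Choose $\beta<\delta$ such that $C_\delta\cap\beta$ has $\kappa$ elements which are pairwise separated by points of $E^*$.

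Each $\alpha^{E_i}$ is non-increasing in $i$. So for some $i$ we have $\alpha^{E_i}=\alpha^{E_{i+1}}$ for all $\alpha\in C_\delta\cap\beta$. The member of $\mathcal C(E_i)$ given by $\delta$ is then contained in $E_{i+1}$, a contradiction. $\square$

For $C=\{\gamma_\zeta\mid\zeta<\kappa\}\in\mathcal C$, listed increasingly, and $r\in{}^\kappa2$, we define $r_C\colon\theta\to\{0,1\}$ to be $r(\zeta)$ on $[\gamma_\zeta,\gamma_{\zeta+1})$ and $0$ outside these intervals.

**Lemma 1.5** *Let $\lambda$ be regular and uncountable, let $G$ be a group with underlying set $\lambda$, and let $b_i\in G^J$ ($i<\lambda$), where $J$ is countable. There is a club $E\subseteq\lambda$ of limit ordinals such that, for $\beta\in E$:*

*(a) the entries of $b_i$ are below $\beta$ whenever $i<\beta$;*

*(b) if $j<\beta\le\delta<\lambda$, then any finite system of equations with parameters below $\beta$ which is satisfied by $b_\delta$ is satisfied by some $b_i$ with $j<i<\beta$.*

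**Proof.** To each $j$ and each finite system assign the least $i>j$ for which $b_i$ is a solution, if there is one. Take the limit ordinals closed under this assignment and under the coordinate functions of $i\mapsto b_i$. $\square$

## §2 Non-existence in $\aleph_1$ and other regular cardinals

For $\aleph_1$ we count invariants, as Kojman and Shelah [KS, §1] do for a specially designed first-order theory. Our invariant comes from the familiar description of a linear operator by four subspaces (cf. [GP]).

**Construction 2.1** Let $r\subseteq\omega$ and let $M$ have basis $\{e_n\mid n<\omega\}$. For $\varepsilon=0,1$ put
$$C_\varepsilon=\langle e_n\mid n\equiv\varepsilon\rangle,\qquad C_{2+\varepsilon}=\langle e_n-e_{n+1}\mid n\equiv\varepsilon\rangle,$$
with congruences modulo $2$. For a functional $\varphi$ on $M$ define $\varphi^\varepsilon$ by
$$e_n\varphi^\varepsilon=\begin{cases}e_{n+1}\varphi&\text{if }n\equiv\varepsilon,\\ e_n\varphi&\text{otherwise.}\end{cases}$$
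Then $\varphi^\varepsilon$ vanishes on $C_{2+\varepsilon}$, and $\varphi-\varphi^\varepsilon$ vanishes on $C_{1-\varepsilon}$.

Define $w$ by $e_nw=1$ for $n\in r$ and $e_nw=0$ otherwise. Let $\Phi$ be a countable space of functionals which contains $w$ and is closed under both operations $\varphi\mapsto\varphi^\varepsilon$.

We use the four summands $F,\ M,\ Q=\bigoplus_{k<4}M/C_k,\ F$. Let $\pi_k\colon M\to Q$ be the canonical maps. Whenever $\varphi\in\Phi$ vanishes on $C_k$, choose a functional $\psi$ on $Q$ with $\varphi=\pi_k\psi$. Let $\Psi$ be the countable set of these $\psi$.

The group $H_r\in\mathcal N_{\aleph_1}$ is generated by the vectors of $M$, the $\pi_k$, the sets $\Phi$ and $\Psi$, and an $\aleph_1$-net $(A_\alpha,B_\alpha)$ over $\Psi$. The arrows of the net commute with the vectors of $M$. $\square$

**Theorem 2.2** *A group of cardinality $\aleph_1$ contains copies of $H_r$ for at most $\aleph_1$ sets $r$. So if $\aleph_1<2^{\aleph_0}$, it does not contain copies of all groups in $\mathcal N_{\aleph_1}$.*

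**Proof.** Write the given group $G$ as an increasing union of countable subgroups $G_\xi$ ($\xi<\omega_1$). Let $h\colon H_r\to G$ be an embedding. Choose $\xi$ with $h(M)\subseteq G_\xi$, and choose $\alpha$ as in Lemma 1.3(b) for $S=G_\xi$. We show that $r$ is determined by
$$\xi,\quad h(A_\alpha),\quad h(B_\alpha),\quad h(\pi_0),\dots,h(\pi_3),\quad h(e_0),\quad h(w).$$
There are only $\aleph_1$ possibilities for these data.

Let $D_k$ be the centralizer in $G_\xi$ of $h(A_\alpha),h(B_\alpha),h(\pi_k)$. It contains $h(C_k)$. It centralizes $h(\Psi)$, and hence $h(\varphi)$ for each $\varphi\in\Phi$ vanishing on $C_k$. Define
$$P_0=\langle h(e_0)\rangle,\qquad P_{n+1}=\langle P_n,D_{2+\varepsilon}\rangle\cap D_{1-\varepsilon}\quad(n\equiv\varepsilon).$$
These groups depend only on the data. We claim that
$$h(e_n)\in P_n,\ \text{ and } P_n \text{ centralizes } h(\varphi) \text{ whenever } \varphi\in\Phi,\ e_n\varphi=0. \tag{2}$$

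This is clear for $n=0$. Assume it for $n\equiv\varepsilon$. Since $e_{n+1}=e_n-(e_n-e_{n+1})\in C_{1-\varepsilon}$, we have $h(e_{n+1})\in P_{n+1}$. Now let $e_{n+1}\varphi=0$. Then $\varphi^\varepsilon$ vanishes on $e_n$ and on $C_{2+\varepsilon}$, so $h(\varphi^\varepsilon)$ centralizes $\langle P_n,D_{2+\varepsilon}\rangle$. Also $h(\varphi-\varphi^\varepsilon)$ centralizes $D_{1-\varepsilon}$. Their product $h(\varphi)$ therefore centralizes $P_{n+1}$, which proves (2).

By (2) and the injectivity of $h$, we have $n\notin r$ if and only if $P_n$ centralizes $h(w)$. $\square$

The following is a version of Shelah's result in [S3] for nilpotent $p$-groups. The proof follows the pattern of [KS] and [S3].

**Proposition 2.3** *Let $\lambda$ be regular and $\kappa^+<\lambda<2^\kappa$, with $\kappa$ infinite. No group of cardinality $\lambda$ contains copies of all groups in $\mathcal N_\lambda$.*

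**Proof.** Take $\mathcal C$ from Lemma 1.4 with $\theta=\lambda$. Use the summands $F,M,M',F$, where $M$ and $M'$ have bases $(t_i)_{i<\lambda}$ and $(t'_i)_{i<\lambda}$. Let $\pi_j\colon M\to M'$ send $t_i$ to $t_i'$ for $i\ge j$ and to $0$ for $i<j$. For $r\in{}^\kappa2$ and $C\in\mathcal C$ define functionals by
$$t_iw=t'_iw'=1,\qquad t_iy_C=t_i'y'_C=r_C(i).$$
Let $H_r$ be generated by the $t_i$, the $\pi_j$ and these functionals.

Suppose each $H_r$ has an embedding $h_r$ into a group $G$ on $\lambda$. Apply Lemma 1.5 to the pairs $(h_r(t_i),h_r(\pi_i))$, choose $C\in\mathcal C$ inside the resulting club, and put $\delta=\sup C$. As $2^\kappa>\lambda$, there are $r\neq r'$ with the same $C$ such that $h=h_r$ and $h'=h_{r'}$ take the same values at the respective arrows $t_\delta,\pi_\delta,y_C,y'_C,w,w'$.

Choose $\zeta$ with $\varepsilon=r(\zeta)\ne r'(\zeta)$, and put $j=\gamma_\zeta$, $\gamma=\gamma_{\zeta+1}$. The element $h(\pi_0-\pi_j)$ commutes with $h(t_\delta)=h'(t_\delta)$. By Lemma 1.5 it commutes with $g=h'(t_i)$ for some $i\in(j,\gamma)$. This $g$ commutes with $h'(\pi_\delta)=h(\pi_\delta)$, and hence with $h(\pi_k)$ for some $k\in(j,\gamma)$. It also commutes with the common images of $y'_C$ and $w'$. In $H_r$ we have
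$$y_C-\varepsilon w=(\pi_0-\pi_j+\pi_k)(y'_C-\varepsilon w').$$
So $g$ commutes with $h(y_C-\varepsilon w)=h'(y_C-\varepsilon w)$. But in $H_{r'}$ we have $t_i(y_C-\varepsilon w)=r'(\zeta)-\varepsilon\neq0$, a contradiction. $\square$

## §3 Non-existence in singular cardinals

In this section $\lambda$ is singular and $\kappa<\lambda<2^\kappa$. Fix a successor $\theta$ of a regular cardinal with $\kappa^+,\operatorname{cf}\lambda<\theta<\lambda$, and take $\mathcal C$ from Lemma 1.4. Let $G$ be a group of cardinality $\lambda$, written as an increasing union of subgroups $G_\xi$ ($\xi<\operatorname{cf}\lambda$) of smaller cardinality.

**Lemma 3.1** *If all groups in $\mathcal N_\theta$ embed into $G$, there are a cardinal $\chi\in[\theta,\lambda)$ and functions $f_\alpha\colon\theta\to\chi$ ($\alpha<\lambda$), any two of which agree only on a bounded set.*

**Proof.** For $r\in{}^\theta2$ let $a_\zeta$ be multiplication by $r(\zeta)$ from one copy of $F$ to another. Let $h_r$ embed the group generated by a $\theta$-net over $(a_\zeta)_{\zeta<\theta}$ into $G$. Put
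$$Z_r=\{(\alpha,h_r(A_\alpha),h_r(B_\alpha))\mid\alpha<\theta\}.$$
By (1) and the choice of $c$, any $\theta$ members of $Z_r$ determine $r$. Hence $|Z_r\cap Z_{r'}|<\theta$ for $r\neq r'$.

Each $Z_r$ has $\theta$ members in some $\theta\times G_\xi^2$. Since $2^\theta>\lambda$, one $\xi$ serves for $\lambda$ many $r$. Put $\chi=|\theta\times G_\xi^2|$ and enumerate each of the corresponding sets $Z_r\cap(\theta\times G_\xi^2)$ injectively in length $\theta$. $\square$

**Construction 3.2** Let $\chi$ and the $f_\alpha$ be as in Lemma 3.1. Put $\Omega=\theta\times\chi$, and write $|a|$ for the first coordinate of $a\in\Omega$. Regard each $f_\alpha$ as a subset of $\Omega$. For $\alpha\ne\beta$ choose $\Delta(\alpha,\beta)=\Delta(\beta,\alpha)<\theta$ greater than $|a|$ for all $a\in f_\alpha\cap f_\beta$.

Let $M$ have a basis consisting of vectors $t_a$ ($a\in\Omega$) and $e_{\alpha\beta a}$ ($\alpha\ne\beta$, $|a|\ge\Delta(\alpha,\beta)$). Define subspaces
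$$K_\alpha=\langle t_a\mid a\in f_\alpha\rangle,\qquad L_\alpha=\langle e_{\alpha\beta a},\ t_a-e_{\beta\alpha a}\mid\beta\ne\alpha,\ |a|\ge\Delta(\alpha,\beta)\rangle,$$
$$N_a=\sum\{L_\alpha\mid a\in f_\alpha\}.$$
For $\alpha\neq\beta$ we have
$$N_a\cap K_\alpha\cap K_\beta\subseteq\langle t_b\mid |a|<|b|<\Delta(\alpha,\beta)\rangle. \tag{3}$$
The upper bound on $|b|$ is clear. For the lower bound, write an element of $N_a$ as a sum, over distinct triples $(\gamma,\delta,b)$, of terms $xe_{\gamma\delta b}+x'(t_b-e_{\gamma\delta b})$. Here $x=0$ unless $a\in f_\gamma$, and $x'=0$ unless $a\in f_\delta$. If the sum lies in the span of the $t_b$, then $x=x'$ in every term. Each non-zero term thus has $a\in f_\gamma\cap f_\delta$, and so $|a|<\Delta(\gamma,\delta)\le|b|$.

We use the five summands
$$F,\qquad L=\bigoplus_\alpha L_\alpha,\qquad M,\qquad Q=\bigoplus_\alpha M/K_\alpha\oplus\bigoplus_aM/N_a,\qquad F,$$
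where the sums are external. Let $u_\alpha\colon L\to M$ be the inclusion on the $\alpha$-th summand and zero on the others. Let $v_\alpha,q_a\colon M\to Q$ be the canonical maps onto $M/K_\alpha$ and $M/N_a$.

Given $r\in{}^\kappa2$, choose functionals $w$ and $y_C$ ($C\in\mathcal C$) on $M$ with $t_aw=1$ and $t_ay_C=r_C(|a|)$. Put $\Phi=\{y_C-\varepsilon w\mid C\in\mathcal C,\ \varepsilon=0,1\}$. For $\alpha\ne\beta$ make the following choices.

(i) If $|a|\geq\Delta(\alpha,\beta)$, then $t_a=e_{\alpha\beta a}+(t_a-e_{\alpha\beta a})\in L_\alpha+L_\beta$. Choose $l\in L$ with $t_a=l(u_\alpha+u_\beta)$.

(ii) If $a\in\Omega$ and $\varphi\in\Phi$ vanishes on $N_a\cap K_\alpha\cap K_\beta$, which is the kernel of $q_a+v_\alpha+v_\beta$, choose a functional $\psi$ on $Q$ with $\varphi=(q_a+v_\alpha+v_\beta)\psi$.

Let $\nu$ range over the successors of regular cardinals in $(\chi,\lambda)$. Let $\Lambda_\nu$ and $\Psi_\nu$ be the sets of those $l$ and $\psi$ chosen for $\alpha,\beta<\nu$. Both have size at most $\nu$. The group $H_r\in\mathcal N_\lambda$ is generated by

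- the arrows $t_a,u_\alpha,v_\alpha,q_a,w,y_C$;
- for each $\nu$, the sets $\Lambda_\nu,\Psi_\nu$ and a $\nu$-net over each of them;
- a $\chi^{++}$-net over $\{t_a\mid a\in\Omega\}$ and one over $\{q_a\mid a\in\Omega\}$.

Let $x_{\nu\alpha}$ be the triple consisting of $u_\alpha$ and the $\alpha$-th pair of the net over $\Lambda_\nu$. Let $z_{\nu\alpha}$ consist of $v_\alpha$ and the $\alpha$-th pair of the net over $\Psi_\nu$. For $a\in f_\alpha$ we have $u_\alpha q_a=0$ and $t_av_\alpha=0$. Hence
$$q_a\text{ centralizes }x_{\nu\alpha},\quad t_a\text{ centralizes }z_{\nu\alpha}\qquad(a\in f_\alpha). \tag{4}$$
$\square$

**Proposition 3.3** *For each embedding $h\colon H_r\to G$ there are $\xi$, $\nu$ and $\alpha<\nu$ such that:*

*(a) all $h(t_a)$ and $h(q_a)$ lie in $G_\xi$;*

*(b) if $g\in G_\xi$ centralizes $h(x_{\nu\alpha})$, then $g$ commutes with $h(t_a)$ whenever $|a|$ is large enough;*

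*(c) if $g\in G_\xi$ centralizes $h(z_{\nu\alpha})$, there is $k<\theta$ with the following property: if $g$ commutes with $h(q_a)$, and $\varphi\in\Phi$ vanishes on all $t_b$ with $|a|<|b|<k$, then $g$ commutes with $h(\varphi)$.*

**Proof.** As $\chi^{++}>\operatorname{cf}\lambda$, some $G_\xi$ contains the images of $\chi^{++}$ pairs from each of the last two nets. Lemma 1.3(a) gives (a).

Take $\nu>|G_\xi|$. Choose $\alpha<\nu$ as in Lemma 1.3(b), with $S=G_\xi$, for the nets over both $\Lambda_\nu$ and $\Psi_\nu$. We also require that each $g\in G_\xi$ commuting with $h(u_\alpha)$ commutes with $h(u_\beta)$ for some other $\beta<\nu$, and likewise for $v_\alpha$. This excludes at most two further indices for each $g$.

An element $g$ as in (b) now centralizes $h(\Lambda_\nu)$, $h(u_\alpha)$ and some $h(u_\beta)$ with $\alpha\neq\beta<\nu$. So (i) applies whenever $|a|\ge\Delta(\alpha,\beta)$. An element $g$ as in (c) centralizes $h(\Psi_\nu)$, $h(v_\alpha)$ and some $h(v_\beta)$ with $\alpha\neq\beta<\nu$. Put $k=\Delta(\alpha,\beta)$ and use (3) and (ii). $\square$

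**Theorem 3.4** *If $\lambda$ is singular and $2^{<\lambda}>\lambda$, no group of cardinality $\lambda$ contains copies of all groups in $\mathcal N_\lambda$.*

**Proof.** Suppose $G$ does. Then Lemma 3.1 and Construction 3.2 apply. For each $r\in{}^\kappa2$ choose an embedding $h$ of $H_r$, and $\xi,\nu,\alpha$ as in Proposition 3.3. There are at most $\lambda$ possibilities for the data
$$\xi,\quad\nu,\quad\alpha,\quad h(x_{\nu\alpha}),\quad h(z_{\nu\alpha}),\quad h(w).$$
It suffices to show that at most $\lambda$ functions $r$ have given data.

Fix one embedding $h_0$ with these data, and put $a_i=(i,f_\alpha(i))$ and $g_i=h_0(t_{a_i})$ for $i<\theta$. Let $h\colon H_r\to G$ have the same data.

By (4), the element $h(q_{a_j})\in G_\xi$ centralizes $h(x_{\nu\alpha})=h_0(x_{\nu\alpha})$. Part (b), applied to $h_0$, gives $m(j)<\theta$ such that $h(q_{a_j})$ commutes with $g_i$ for all $i\ge m(j)$. Similarly, $g_i\in G_\xi$ centralizes $h_0(z_{\nu\alpha})=h(z_{\nu\alpha})$. Let $k(i)$ be given by part (c), applied to $h$ and $g_i$.

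Choose $C=\{\gamma_\zeta\mid\zeta<\kappa\}\in\mathcal C$ consisting of limit ordinals closed under $m$ and $k$. Let $m(\gamma_\zeta)\le i<\gamma_{\zeta+1}$. Then $g_i$ commutes with $h(q_{a_{\gamma_\zeta}})$, and $y_C-r(\zeta)w$ vanishes on all $t_b$ with $\gamma_\zeta<|b|<k(i)$. So $g_i$ commutes with $h(y_C-r(\zeta)w)$. However, $g_i$ does not commute with $h(w)=h_0(w)$. Therefore
$$r(\zeta)=0\iff g_i\text{ commutes with }h(y_C)\text{ for all sufficiently large }i<\gamma_{\zeta+1}.$$
Thus $r$ is determined by $C$ and $h(y_C)$, for which there are at most $\lambda$ choices. $\square$

## §4 Amalgams which force free subgroups

The remaining cardinals require a failure of amalgamation. We modify the example in [GSW, Construction 1.1] so that every amalgam contains a non-abelian free group.

Let $R_n=F[s]/(s^n)$, and consider the following matrices over $F[s]$:
$$m_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad m_1=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad m_2=\begin{pmatrix}1&0\\s^2&1\end{pmatrix}.$$

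**Lemma 4.1** *Let $g_0,g_1,g_2\in G$. Suppose that for every $n$ there is a copy of the additive group $R_n^2$ in $G$ on which $g_0,g_1,g_2$ act by conjugation as $m_0,m_1,m_2$. Then $G$ has a non-abelian free subgroup.*

**Proof.** A relation between the $g_e$ holds between the $m_e$ modulo every $s^n$, and hence over $F[s]$. So $\langle g_0,g_1,g_2\rangle$ maps onto $\langle m_0,m_1,m_2\rangle$.

The latter group is the free product $\langle m_0\rangle*\langle m_1,m_2\rangle$ (cf. [N]). To see this, divide the non-zero rows $(x,y)\in F[s]^2$ into those with $\deg x>\deg y$ and the rest. Non-trivial elements of $\langle m_0\rangle$ map the first set into the second, and non-trivial elements of $\langle m_1,m_2\rangle$ map the second into the first. So the ping-pong lemma applies. A free product of groups of orders $p$ and $p^2$ contains a free group of rank $2$, and this lifts to $G$. $\square$

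**Construction 4.2** Let $\Omega$ be a set with a function $n\colon\Omega\to\omega$. Let $U_0=F$, and let $U_1,U_2,U_3$ be copies of $\bigoplus_{x\in\Omega}R_{n(x)}$. For $Z\subseteq\Omega$ let $Z^{ij}\colon U_i\to U_j$ be the identity on the blocks indexed by $Z$ and zero on the others.

Let $V_x\cong R_{n(x)}^2$ be the group generated by the vectors in the $x$-th blocks of $U_1$ and $U_3$. If $x\in Z$, then $Z^{13},sZ^{31},s^2Z^{31}$ act on $V_x$ by conjugation as $m_0,m_1,m_2$.

Let $\mathcal Z_0,\mathcal Z_1$ be families of subsets of $\Omega$ such that
$$n\text{ is bounded on }Z\cap Z'\text{ whenever }Z\in\mathcal Z_0,\ Z'\in\mathcal Z_1. \tag{5}$$
Let $X(\mathcal Z_0,\mathcal Z_1)$ consist of the vectors of $U_1$ and $U_3$ and the arrows
$$Z^{12},\ (\Omega\setminus Z)^{12},\ Z^{23},\ Z^{13}\quad(Z\in\mathcal Z_0),\qquad sZ^{31},\ s^2Z^{31}\quad(Z\in\mathcal Z_1).\qquad\square$$

**Lemma 4.3** *The set $X(\mathcal Z_0,\mathcal Z_1)$ is locally nilpotent.*

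**Proof.** Take finitely many of these arrows, and let $N\ge1$ bound $n$ on the corresponding intersections in (5). In a non-zero product a vector can occur only as the first factor. Among any three consecutive other factors, one has type $(3,1)$ and one ends in $U_3$. A product of $3N+1$ factors therefore vanishes on the blocks outside some $Z\cap Z'$ as in (5). It is also divisible by $s^N$, so it is zero. $\square$

The tree argument of [GrS] and [GSW, Theorem 1.3] now gives the following.

**Proposition 4.4** *Let $|G|=\lambda=\lambda^{\aleph_0}$, with $\lambda$ infinite, and suppose $G$ has no non-abelian free subgroup. Then some locally finite $p$-group of cardinality $\lambda$ does not embed into $G$.*

**Proof.** Let $\Omega={}^{\omega>}\lambda$, and let $n(x)$ be the length of $x$. List the maps $R_n^2\to G$ as $\varphi_{n,\alpha}$ ($\alpha<\lambda$). For $v\in{}^\omega\lambda$ let $Z_v=\{v\restriction n\mid n<\omega\}$. Put $Z_v$ into $\mathcal Z_1$ if there is $g\in G$ with
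$$g^{-1}\varphi_{n,v(n)}(x)\,g=\varphi_{n,v(n)}(xm_0)\qquad(n<\omega,\ x\in R_n^2),$$
and into $\mathcal Z_0$ otherwise. Distinct branches have finite intersection, so (5) holds.

Suppose $h$ embeds $H(X(\mathcal Z_0,\mathcal Z_1))$ into $G$. Define $v$ recursively so that $\varphi_{n,v(n)}$ is the restriction of $h$ to $V_{v\restriction n}\cong R_n^2$. If $Z_v\in\mathcal Z_0$, then $h(Z_v^{13})$ is an element $g$ as above, a contradiction. If $Z_v\in\mathcal Z_1$, then Lemma 4.1 applies to $g$, $h(sZ_v^{31})$ and $h(s^2Z_v^{31})$, again a contradiction. $\square$

## §5 Non-existence in successors of strong limit cardinals

In this section $\mu>\aleph_0$ is a strong limit of cofinality $\omega$, and $\lambda=\mu^+$. Let $G$ be a group with underlying set $\lambda$ and without non-abelian free subgroups. We fix:

- increasing infinite cardinals $\mu_n<\mu$ with supremum $\mu$;
- for $\beta<\lambda$, an increasing sequence of sets $X_{\beta,n}$ with union $\beta$ and $|X_{\beta,n}|\le\mu_n$;
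- for $\beta<\lambda$ of cofinality $\omega$, an increasing cofinal map $\eta_\beta\colon\omega\to\beta$;
- functions $\ell_i\colon\omega\to\mu$ ($i<\lambda$), any two of which agree only finitely often.

The $\ell_i$ are obtained by coding the initial segments of $\lambda$ distinct members of ${}^\omega\mu$.

**Construction 5.1** Use Construction 4.2 with $\Omega=\lambda\times\omega$ and $n(\cdot)$ the second coordinate. For $\beta<\delta<\lambda$ with $\operatorname{cf}\beta=\omega$, and for $k<\lambda$, $n<\omega$, put
$$Z_{\delta,\beta}=\{(i,m)\mid\eta_\beta(m)\le i<\beta,\ \ell_i(m)=\ell_\delta(m)\},$$
$$T_{k,n}=\{(i,n)\mid i\ge k,\ \ell_i(n)=\ell_k(n)\}.$$
For distinct pairs, the second coordinate is bounded on $Z_{\delta,\beta}\cap Z_{\delta',\beta'}$. If $\delta\ne\delta'$, this follows from the choice of the $\ell_i$. If $\beta<\beta'$, it holds because $\eta_{\beta'}(m)\geq\beta$ for large $m$.

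Let $d$ be any function from these pairs $(\delta,\beta)$ to $\{0,1\}$. Put $Z_{\delta,\beta}$ into $\mathcal Z_{d(\delta,\beta)}$, and put all $T_{k,n}$ into $\mathcal Z_0$. Then (5) holds. We enlarge $X(\mathcal Z_0,\mathcal Z_1)$ twice by Lemma 1.1.

First, for each $\delta$, list the zero arrow and the arrows $Z_{\delta,\beta}^{23}$ with $d(\delta,\beta)=0$ as $a_{\delta\zeta}$ ($\zeta<\mu$). Add arrows $A^*_\delta,B^*_\zeta$ with $A^*_\delta B^*_\zeta=a_{\delta\zeta}$. They centralize every $V_x$.

Next, let $b_k$ be the countable tuple consisting of $A^*_k$ and, for all $n$, the vectors in the $(k,n)$-th blocks of $U_1$ and $U_3$ and the arrows
$$T_{k,n}^{12},\qquad(\Omega\setminus T_{k,n})^{12},\qquad T_{k,n}^{13}.$$
We index these tuples in the same way for all $k$ and $d$. For each $k$ and each type occurring in $b_k$, add an $\aleph_1$-net over the entries of that type.

The resulting group $H_d$ is a locally finite $p$-group of cardinality $\lambda$. $\square$

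As $d$, $k$ and the embedding $h\colon H_d\to G$ vary,
$$\text{there are at most }\lambda\text{ possibilities for }h(b_k). \tag{6}$$
Indeed, the image of an $\aleph_1$-net is bounded in $\lambda$, so uncountably many of its pairs lie in one $X_{\beta,n}$. By Lemma 1.3(a), the corresponding entries of $h(b_k)$ lie in $\langle X_{\beta,n}\rangle$. This group has at most $\mu_n^{\aleph_0}<\mu$ countable sequences, and only finitely many types occur in $b_k$.

For an embedding $h\colon H_d\to G$, apply Lemma 1.5 to the tuples $(h(b_k),\ell_k)$, regarding the ordinals $\ell_k(n)$ as elements of $G$. Let $E_h$ be the part of the resulting club above $\mu$ and above all $h(B_\zeta^*)$.

**Proposition 5.2** *Let $h\colon H_d\to G$ and $h'\colon H_{d'}\to G$ be embeddings with $h(b_\delta)=h'(b_\delta)$. Then $d(\delta,\beta)=d'(\delta,\beta)$ for every $\beta\in E_h\cap E_{h'}\cap\delta$ of cofinality $\omega$.*

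**Proof.** Suppose $d(\delta,\beta)=0$ and $d'(\delta,\beta)=1$. Put $Z=Z_{\delta,\beta}$, and choose $\zeta$ with $Z^{23}=A_\delta^*B_\zeta^*$ in $H_d$. We show that Lemma 4.1 applies to $h(Z^{13})$, $h'(sZ^{31})$ and $h'(s^2Z^{31})$.

Fix $n$, and write $T_k$ for $T_{k,n}$ and $V_i$ for $V_{(i,n)}$. Call $i$ *suitable* if $\ell_i(n)=\ell_\delta(n)$. This is an equation with a parameter below $\beta$, so we may add it whenever we use Lemma 1.5(b). In particular, there is a suitable $j$ with $\eta_\beta(n)<j<\beta$.

In $H_d$, the arrows $(\Omega\setminus T_j)^{12}$ and $B_\zeta^*$ centralize $V_\delta$, and $T_j^{13}$ acts on $V_\delta$ as $m_0$. The images of these three arrows under $h$ lie below $\beta$, and $h,h'$ agree on $V_\delta$. Lemma 1.5 for $h'$ therefore gives a suitable $i\in(j,\beta)$ such that, with $V=h'(V_i)$,
$$h((\Omega\setminus T_j)^{12})\text{ and }h(B_\zeta^*)\text{ centralize }V,\qquad h(T_j^{13})\text{ acts on }V\text{ as }m_0.$$

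In $H_{d'}$, the arrows $A_\delta^*,T_\delta^{12},T_\delta^{13}$ centralize $V_i$. They are entries of $b_\delta$, so their images under $h$ centralize $V$. It follows that $h(Z^{23})$ centralizes $V$. Moreover, $V$ is generated by finitely many elements below $\beta$. So Lemma 1.5 for $h$ gives a suitable $k\in(j,\beta)$ such that $h(T_k^{12})$ and $h(T_k^{13})$ centralize $V$.

Since $T_k\subseteq T_j$ and $T_j\setminus T_k\subseteq Z$, we have
$$Z^{13}=T_j^{13}-T_k^{13}+\bigl((\Omega\setminus T_j)^{12}+T_k^{12}\bigr)Z^{23}.$$
By (1), $h(Z^{13})$ acts on $V$ as $m_0$. Finally $(i,n)\in Z$, so $h'(sZ^{31})$ and $h'(s^2Z^{31})$ act on $V$ as $m_1$ and $m_2$. As $n$ was arbitrary, $G$ has a non-abelian free subgroup, a contradiction. $\square$

To use this proposition we need points of large cofinality in the clubs $E_h$. Let $\Theta$ be the set of uncountable regular cardinals below $\mu$. The next lemma is a variant of the club guessing of Eisworth and Shelah [ES, §2], arranged to cover all of $\Theta$ at once.

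**Lemma 5.3** *There are sets $W_{\delta,\tau}\subseteq\delta+1$ ($\delta<\lambda$, $\tau\in\Theta$) such that:*

*(a) $|W_{\delta,\tau}|<\tau$, and all members of $W_{\delta,\tau}$ have cofinality at least $\tau$;*

*(b) for fixed $\delta$, the ordinals $\gamma\in W_\delta=\bigcup_\tau W_{\delta,\tau}$ have pairwise disjoint clubs $D_{\delta,\gamma}\subseteq\gamma$;*

*(c) for each club $E'\subseteq\lambda$ there is $\delta$ with $W_{\delta,\tau}\cap E'\ne\emptyset$ for all $\tau\in\Theta$.*

**Proof.** For $0<\gamma<\lambda$ fix a closed cofinal $C_\gamma\subseteq\gamma$ of order type $\operatorname{cf}\gamma$. Given a club $E$ and $\delta<\lambda$, we define a tree of intervals. Its root is $(0,\delta^E]$; the tree is empty if $\delta^E=0$. The successors of $(\rho,\gamma]$ are the non-empty intervals
$$\bigl(\max\{\rho,\sup(C_\gamma\cap\varepsilon)\},\ \varepsilon^E\bigr]\qquad(\varepsilon\in C_\gamma).$$
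They are pairwise disjoint subsets of $(\rho,\gamma)\setminus\operatorname{acc}(C_\gamma)$.

Call $\operatorname{cf}\gamma$ the cofinality of the node $(\rho,\gamma]$. Let $W_{\delta,\tau}$ consist of the right endpoints of those nodes of cofinality at least $\tau$ whose predecessors all have cofinality less than $\tau$. Then (a) holds because $\tau$ is regular and uncountable. Also (b) holds with $D_{\delta,\gamma}=\operatorname{acc}(C_\gamma)\cap(\rho,\gamma)$.

For $\beta\in\operatorname{acc}(E)\cap\delta$ we walk from the root through nodes containing $\beta$. At $(\rho,\gamma]$ we stop if $\beta=\gamma$ or $\beta\in\operatorname{acc}(C_\gamma)$. Otherwise we pass to the successor given by $\varepsilon=\min(C_\gamma\setminus\beta)$. The right endpoints decrease, so the walk stops, and its last node has cofinality at least $\operatorname{cf}\beta$. Hence its right endpoints meet $W_{\delta,\tau}$ for every $\tau\in\Theta$ with $\tau\le\operatorname{cf}\beta$.

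Suppose (c) fails for every $E$. Choose decreasing clubs $E_i$ ($i<\omega_1$) such that $E_{i+1}$ witnesses the failure for the sets built from $E_i$. Take $\beta_n\in\operatorname{acc}(\bigcap_iE_i)$ of cofinality $\mu_n^+$, and take $\delta$ above all $\beta_n$.

By induction on $j$, the $j$-th right endpoint of the walk to $\beta_n$ defined from $E_i$ is eventually constant in $i$, or eventually undefined. Indeed, once one endpoint is constant, so are the decision to stop and the next $\varepsilon$, while $\varepsilon^{E_i}$ is non-increasing. So for some $i$, the walks for $E_i$ and $E_{i+1}$ have the same right endpoints for all $n$. These endpoints lie in $E_{i+1}$, and they meet every $W_{\delta,\tau}$ built from $E_i$. This contradicts the choice of $E_{i+1}$. $\square$

Order the product $\prod\Theta$ pointwise. The following fact is essentially due to Shelah (cf. [S2, §2]); we give a direct proof.

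**Lemma 5.4** *If $\prod\Theta$ has a cofinal subset of size at most $\lambda$, then $\mu^{\aleph_0}=\lambda$.*

**Proof.** Write $g\le_mf$ if $g(\tau)\le f(\tau)$ for all $\tau>\mu_m$, and $g\le^*f$ if this holds for some $m$. Any functions $g_\xi$ ($\xi<\mu$) have the $\le^*$-bound
$$\tau\mapsto\sup\{g_\xi(\tau)\mid\xi<\mu_n<\tau\text{ for some }n\}.$$
So there are $f_\alpha\in\prod\Theta$ ($\alpha<\lambda$) such that each $g\in\prod\Theta$ satisfies $g\le^*f_\alpha$ for all large $\alpha$.

For $0<\gamma<\mu$ fix an increasing cofinal map $c_\gamma\colon\operatorname{cf}\gamma\to\gamma$. For $Y\subseteq\mu$ and $u\subseteq\lambda$, let $\operatorname{cl}(Y,u)$ be the closure of $Y\cup\{\mu_n\mid n<\omega\}$ under the $f_\alpha$ ($\alpha\in u$) and the partial functions
$$\gamma\mapsto\operatorname{cf}\gamma,\qquad(\gamma,\xi)\mapsto c_\gamma(\xi),\qquad(\gamma,x)\mapsto\min\{\xi\mid c_\gamma(\xi)\ge x\}.$$
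Take $\mathcal C$ from Lemma 1.4 with $\kappa=(2^{\aleph_0})^+$ and $\theta=\lambda$. We show that each countable $a\subseteq\mu$ is contained in some $\operatorname{cl}(\mu_m,u)$, where $u$ is a countable subset of a member of $\mathcal C$. This suffices: there are at most $\lambda$ such sets, and each has fewer than $\mu$ countable subsets.

For $\beta<\lambda$ define $g_\beta\in\prod\Theta$ by
$$g_\beta(\tau)=\sup\Bigl(\tau\cap\bigcup\{\operatorname{cl}(a,X_{\beta,n})\mid\mu_n<\tau\}\Bigr).$$
Club many $\beta'$ satisfy $g_\beta\le^*f_{\beta'}$ for all $\beta<\beta'$. Choose $C\in\mathcal C$ inside this club. By the Erdős–Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_{\aleph_0}$, there are $m$ and $\beta_0<\beta_1<\cdots$ in $C$ such that
$$\beta_j\in X_{\beta_k,m}\quad\text{and}\quad g_{\beta_j}\le_mf_{\beta_k}\qquad(j<k<\omega).$$
Put $u=\{\beta_k\mid k<\omega\}$, $N'=\operatorname{cl}(a,u)$ and $N=\operatorname{cl}(N'\cap\mu_m,u)\subseteq N'$. It remains to prove $N=N'$.

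Suppose $x\in N'\setminus N$. Let $\gamma$ be the least element of $N$ above $x$, let $\tau=\operatorname{cf}\gamma\in N$, and let $\xi\in N'\cap\tau$ be least with $c_\gamma(\xi)\ge x$. If $\tau\le\mu_m$, then $\xi\in N$. If $\tau>\mu_m$, choose $k$ with $\xi\in\operatorname{cl}(a,\{\beta_j\mid j<k\})$; then
$$\xi\le g_{\beta_k}(\tau)\le f_{\beta_{k+1}}(\tau)\in N.$$
In both cases some $\xi'\in N\cap\tau$ satisfies $\xi'\ge\xi$. Then $c_\gamma(\xi')\in N\cap[x,\gamma)$, a contradiction. $\square$

**Theorem 5.5** *If $\mu^{\aleph_0}>\lambda$, then some $H_d$ does not embed into $G$.*

**Proof.** Use the sets of Lemma 5.3. For $\gamma\in W_\delta$, Solovay's splitting theorem lets us divide $\{\beta\in D_{\delta,\gamma}\mid\operatorname{cf}\beta=\omega\}$ into disjoint sets $S_{\delta,\gamma,\tau,\xi}$, each stationary in $\gamma$, where $\tau\in\Theta$ and $\xi<\tau\le\operatorname{cf}\gamma$. For $g\in\prod\Theta$ define $d_g$ by
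$$d_g(\delta,\beta)=1\iff\beta\in S_{\delta,\gamma,\tau,g(\tau)}\text{ for some }\gamma,\tau.$$

Suppose each $H_{d_g}$ has an embedding $h_g$ into $G$. By Lemma 5.3(c), choose $\delta$ and points $\gamma_\tau(g)\in W_{\delta,\tau}\cap\operatorname{acc}(E_{h_g})$ for all $\tau\in\Theta$. By (6), the pairs $(\delta,h_g(b_\delta))$ divide $\prod\Theta$ into at most $\lambda$ classes.

Let $g,g'$ lie in one class, with $\gamma_\tau(g)=\gamma_\tau(g')=\gamma$. Then $E_{h_g}\cap E_{h_{g'}}\cap\gamma$ is a club of $\gamma$, so it contains some $\beta\in S_{\delta,\gamma,\tau,g(\tau)}$. Proposition 5.2 gives $d_{g'}(\delta,\beta)=d_g(\delta,\beta)=1$. For fixed $\delta$ the stationary sets are pairwise disjoint, so $g'(\tau)=g(\tau)$.

Within one class, $g(\tau)$ therefore takes at most $|W_{\delta,\tau}|<\tau$ values. So each class is bounded by a single member of $\prod\Theta$. Lemma 5.4 now gives $\mu^{\aleph_0}=\lambda$, a contradiction. $\square$

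## §6 The main theorem

It remains to check that the cases treated above are exhaustive.

**Theorem 6.1** *Let $\lambda$ be an uncountable cardinal which is not a strong limit of cofinality $\omega$. Let $G$ be a group of cardinality at most $\lambda$ without non-abelian free subgroups. Then, for every prime $p$, some locally finite $p$-group of cardinality at most $\lambda$ does not embed into $G$.*

**Proof.** Taking a direct product with an abelian group, we may assume $|G|=\lambda$. By Proposition 4.4 we may also assume $\lambda^{\aleph_0}>\lambda$.

There is $\kappa<\lambda$ with $2^\kappa>\lambda$. Otherwise $\operatorname{cf}\lambda>\omega$ would give $\lambda^{\aleph_0}=\lambda$, while $\operatorname{cf}\lambda=\omega$ would make $\lambda$ a strong limit by König's theorem. Let $\kappa$ be the least such cardinal.

If $\lambda$ is singular, apply Theorem 3.4. If $\lambda$ is regular and $\kappa^+<\lambda$, apply Proposition 2.3. If $\lambda=\aleph_1$, apply Theorem 2.2.

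The remaining case is $\lambda=\kappa^+$ with $\kappa>\aleph_0$. Hausdorff's formula gives $\kappa^{\aleph_0}>\lambda$. If $2^\sigma\ge\kappa$ for some infinite $\sigma<\kappa$, then $\kappa^{\aleph_0}\le2^\sigma\le\lambda$, which is false. So $\kappa$ is a strong limit, and $\kappa^{\aleph_0}>\kappa$ forces $\operatorname{cf}\kappa=\omega$. Theorem 5.5 applies with $\mu=\kappa$. $\square$

**Corollary 6.2** *For $\lambda$ as in Theorem 6.1, there is no universal group of cardinality $\lambda$ among the locally finite groups, the locally finite $p$-groups, the locally nilpotent groups, the locally solvable groups, the torsion groups or the amenable groups. In particular, this holds for every successor cardinal.* $\square$

Combining this with the existence theorem of [GrS] quoted in the introduction, we obtain:

**Corollary 6.3** *If $\lambda$ lies above a strongly compact cardinal, then a universal locally finite group of cardinality $\lambda$ exists if and only if $\lambda$ is a strong limit of cofinality $\omega$.* $\square$

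Since §§2, 3 make no assumption on free subgroups, they also apply to varieties, such as that of all groups.

**Corollary 6.4** *Let $\mathcal V$ be a variety of groups containing $\mathcal N$, and let $\lambda$ be singular or equal to $\aleph_1$. Then $\mathcal V_\lambda$ has a universal member if and only if $2^{<\lambda}=\lambda$.*

**Proof.** Necessity follows from Theorems 2.2 and 3.4. For the standard converse, let $T$ be the complete theory of the restricted direct product of all finitely generated groups in $\mathcal V$, one from each isomorphism class. By compactness and the Löwenheim–Skolem theorem, each group in $\mathcal V_\lambda$ embeds into a model of $T$ of cardinality $\lambda$. If $2^{<\lambda}=\lambda$, then $T$ has a special model of cardinality $\lambda$, and all these models embed into it [CK, §5.1]. $\square$

## References

Numbered statements in [S3] and [S5] refer to the arXiv versions.

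[CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.

[ES] T. Eisworth and S. Shelah, *Successors of singular cardinals and coloring theorems II*, arXiv:0806.0031.

[GP] I. M. Gelfand and V. A. Ponomarev, *Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space*, Colloq. Math. Soc. János Bolyai 5, North-Holland, 1972, 163–237.

[GrS] R. Grossberg and S. Shelah, *On universal locally finite groups*, Israel J. Math. 44 (1983), 289–302.

[GSW] R. Göbel, S. Shelah and S. L. Wallutis, *On universal and epi-universal locally nilpotent groups*, arXiv:math/0112252.

[H] P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. 34 (1959), 305–319.

[J] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.

[KS] M. Kojman and S. Shelah, *Nonexistence of universal orders in many cardinals*, J. Symbolic Logic 57 (1992), 875–891.

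[N] H. Nagao, *On GL(2, K[x])*, J. Inst. Polytech. Osaka City Univ. Ser. A 10 (1959), 117–121.

[S1] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[S2] S. Shelah, *More on cardinal arithmetic*, arXiv:math/0406550.

[S3] S. Shelah, *No universal group in a cardinal*, arXiv:1311.4997.

[S4] S. Shelah, *Density of indecomposable locally finite groups*, Rend. Sem. Mat. Univ. Padova 144 (2020), 253–270.

[S5] S. Shelah, *Canonical universal locally finite groups*, Rend. Sem. Mat. Univ. Padova 149 (2023), 25–44; arXiv:2303.03788.

[T] S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
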